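\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm }
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\sr}{\rightarrow}
\newcommand{\zz}{{\bf Z}}
\newcommand{\dv}{{\rm div}}
\numberwithin{equation}{subsection}

\begin{center}
{\Large\bf Unramified symbols over curves and surfaces}\\
\vskip 4mm
\end{center}
\vskip 4mm
\tableofcontents

\subsection{Introduction}
The motives over simplicial schemes of \cite{simp} were introduced for
the proof of the Bloch-Kato conjecture \cite{zl}, which computes
Milnor K-theory modulo an integer. This paper is about the integral
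groups. In large degrees they are typically divisible, and reduction
modulo an integer then carries no information about them.

We write $K_n$ for Milnor K-groups, and {\em a variety} is assumed to
be geometrically integral. For a normal variety $X$ over a field $k$
we set
$$A^0(X,K_n)=\ker\Big(K_n(k(X))\sr \bigoplus_{x\in X^{(1)}}K_{n-1}(k(x))\Big).$$
If $X$ is smooth, this is the group of global sections of the Zariski
sheaf associated with the motivic cohomology $H^{n,n}(-,\zz)$.

We show that over an arbitrary base field an unramified class on a
curve is a sum of symbols in which all but a bounded number of entries
are constants. The same holds for surfaces over an algebraically closed
field. More precisely, in both cases there is an $N$ such that
\begin{equation}
\label{main}
A^0(X,K_n)\subset K_{n-N}(k)\cdot K_N(k(X))\qquad\mbox{for all $n\ge N$.}
\end{equation}
If $X$ is smooth, proper and birational to a hypersurface of degree
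$r$, one may take $N<8\log_2 r+35$. For surfaces over other fields the
statement holds up to transfers. These are Theorems \ref{curves} and
\ref{surfaces}. With finite coefficients the bound for a curve of
genus $g$ is $O(\log g)$, and the appendix shows that this order of
growth is optimal.

The closest earlier results concern dimension zero. For an extension
$L/F$ of degree at most three, Bass and Tate \cite{BT} showed that
$K_*(L)$ is generated over $K_*(F)$ in degrees at most one. An example
of Merkurjev shows that this fails in degree four. Becher \cite{Becher}
gave a bound logarithmic in $[L:F]$ (see also \cite{Pos}), and our
Proposition \ref{halving} is a version of his bound for several
variables. The filtration by the degree of places in Section
\ref{secplaces} is that of Milnor \cite{Milnor} and of Bass and Tate
\cite{BT}. Merkurjev used it for conics over arbitrary fields (see
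\cite[Ch.~VIII]{EKM}). For divisibility properties of Milnor K-groups
and related groups see \cite{CTS} and \cite{HS}.

Our results fall short of the main open problem about the integral
groups. This is the conjecture of Bass and Tate that $K_n$ of a
finitely generated field is torsion above its Kronecker dimension. For
a surface over a global field it predicts that $A^0(X,K_n)$ is torsion
for $n\ge 4$, and (\ref{main}) gives this only for large $n$
(Corollary \ref{global}). The point of (\ref{main}) is that it needs
no finiteness assumption on $k$, so that it applies for example to
complex surfaces. We do not know whether it holds in dimension three,
and we do not claim that the factors in $K_N(k(X))$ can be chosen
unramified.

\subsection{Symbols of polynomials}
We use the standard properties of residues, specializations and norms
as given in \cite[Ch.~7]{GS}. We also need the following result of
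Milnor \cite[Lemma 1.3]{Milnor}.
\begin{lemma}
\label{sumzero}
If $g_1,\dots,g_m$ are non-zero elements of a field and
$g_1+\dots+g_m=0$, then $\{g_1,\dots,g_m\}=0$.
\end{lemma}
\begin{proposition}
\label{halving}
Let $F$ be a field and $E=F(x_1,\dots,x_d)$ with $d\ge 1$. Let $j\ge 0$
and set
$$N=(3^d-1)j+d+1.$$
If $f_1,\dots,f_n$ are non-zero polynomials of degree at most $2^j$
and $n\ge N$, then
$$\{f_1,\dots,f_n\}\in K_{n-N}(F)\cdot K_N(E).$$
\end{proposition}
\begin{proof}
Define the level of a non-zero constant to be $0$. Define the level of
a non-constant polynomial $f$ to be the least $i\ge 1$ with
$\deg f\le 2^{i-1}$. Our entries have levels between $0$ and $j+1$. We
argue by induction on the sum of their levels.

Let $P_e$ be the space of polynomials of degree at most $e$. Any $d+2$
elements of $P_1$ are linearly dependent over $F$. For $e\ge 1$ we have
$$\dim P_{3e}=\prod_{a=1}^d\frac{3e+a}{a}<3^d\prod_{a=1}^d\frac{e+a}{a}=3^d\dim P_e.$$
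Hence any $3^d$ elements of $P_{2e}$ satisfy a non-trivial linear
relation with coefficients in $P_e$.

Suppose that at least $d+2$ entries have level $i=1$, or that at least
$3^d$ entries have the same level $i\ge 2$. In either case there is a
relation
$$\sum_{a\in I}u_af_a=0$$
in which $I$ is non-empty, the $f_a$ have level $i$, and the $u_a$ are
non-zero polynomials of level less than $i$. Lemma \ref{sumzero} gives
$$\prod_{a\in I}\big(\{f_a\}+\{u_a\}\big)=0.$$
Multiply this equality by the remaining entries and expand. This writes
$\{f_1,\dots,f_n\}$ as a signed sum of symbols in each of which at
least one $f_a$ is replaced by $u_a$. The inductive assumption applies
to all of them.

In the remaining case there are at most $d+1$ entries of level $1$ and
at most $3^d-1$ entries of each of the levels $2,\dots,j+1$. Then at
least $n-N$ entries are constants.
\end{proof}

\subsection{Places of large degree}
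\label{secplaces}
Let $F$ be a field, $\Phi\in F[x,y]$ an irreducible polynomial of
degree $r$, and $K$ the field of fractions of $F[x,y]/(\Phi)$. Let $C$
be the normalization of the projective plane curve defined by $\Phi$.
By a place we mean a closed point $P$ of $C$. Its residue field is
denoted by $F_P$, and all degrees and dimensions are taken over $F$.

Let $H$ be the pull-back to $C$ of the line at infinity. It is an
effective divisor of degree $r$. Let $A_m\subset K$ be the image of the
space of polynomials of degree at most $m$. Then
\begin{equation}
\label{dimA}
\dim A_m=rm-\frac{r(r-3)}{2}\qquad\mbox{for $m\ge r$.}
\end{equation}
For a non-zero $a\in A_m$ the divisor $\dv(a)+mH$ is effective of
degree $rm$. We call it the divisor of zeros of $a$ as an element of
$A_m$.

The Euler characteristic of ${\cal O}_C$ is at least that of the plane
curve, which is $-r(r-3)/2$. By the Riemann-Roch theorem, any divisor
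of degree at least $r^2$ is therefore linearly equivalent to an
effective one. The degree of the field $H^0(C,{\cal O}_C)$ divides
$\deg H$. Hence for an effective divisor $D$ we have
\begin{equation}
\label{upper}
\dim H^0(C,{\cal O}(D))\le \deg D+r.
\end{equation}

Let $U_0\subset K^*$ be the group of functions whose divisors involve
only places of degree less than $2r^2$.
\begin{lemma}
\label{smallunits}
The group $U_0$ is contained in the subgroup of $K^*$ generated by the
non-zero elements of $A_{6r}$.
\end{lemma}
\begin{proof}
Consider first a function $h$ whose divisor of poles $D$ has degree
less than $5r^2$. Both $A_{6r}$ and $hA_{6r}$ lie in
$H^0(C,{\cal O}(6rH+D))$. By (\ref{upper}) this space has dimension at
most $11r^2+r$, while $2\dim A_{6r}=11r^2+3r$ by (\ref{dimA}). The two
subspaces therefore have a non-zero intersection, and $h$ is a ratio of
elements of $A_{6r}$.

Now let $f\in U_0$ and write $\dv(f)=\sum_{i=1}^l\epsilon_iP_i$ with
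$\epsilon_i=\pm1$ and $\deg P_i<2r^2$. The case $l=0$ is covered by the
previous paragraph. Since the total degree is zero, we can order the
terms so that each partial sum $D_i$ satisfies $|\deg D_i|<2r^2$.
Choose functions $h_i$ such that
$$E_i=\dv(h_i)+D_i+3rH$$
is effective, with $h_0=1$ and $h_l=f^{-1}$. Then $\deg E_i<5r^2$ and
$$\dv(h_i/h_{i-1})=E_i-E_{i-1}-\epsilon_iP_i.$$
If $\epsilon_i=1$ the positive part of this divisor is at most $E_i$,
and if $\epsilon_i=-1$ its negative part is at most $E_{i-1}$. The two
parts have the same degree, so the first paragraph applies to each
$h_i/h_{i-1}$. The product of these functions is $f^{-1}$.
\end{proof}

For a place $P$ of degree $e\ge 2r^2$ let $m(P)$ be the integer such
that
$$e-r\le r\,m(P)<e.$$
Such a place does not lie in the support of $H$. By (\ref{dimA}) we
have $\dim A_{m(P)+r}>e$, so we may choose a non-zero element
$$\pi_P\in A_{m(P)+r}$$
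which vanishes at $P$. Its divisor of zeros is the sum of $P$ and an
effective divisor of degree less than $r^2$. Hence $\pi_P$ is a
uniformizer at $P$, and all other places in $\dv(\pi_P)$ have degree
less than $2r^2$.

Choose a well-ordering of the places of degree at least $2r^2$ in which
places of smaller degree come first. Let $U_{<P}$ be the group
generated by $U_0$ and the $\pi_Q$ with $Q<P$. It consists of the
functions whose divisors involve only places of degree less than $2r^2$
and places preceding $P$. Let $U_{\le P}$ be generated by $U_{<P}$ and
$\pi_P$. Let $R_P$ be the subgroup generated by the elements
$u\in U_{<P}$ such that $1-u\in \pi_PU_{<P}$.
\begin{lemma}
\label{lift}
Assume that $\deg P>6r^2$. Then one has:
\begin{enumerate}
\item reduction at $P$ is an isomorphism $U_{<P}/R_P\sr F_P^*$;
\item any $\xi\in F_P-\{0,1\}$ has a lift $u$ such that both $u$ and
$1-u$ lie in $U_{<P}$.
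\end{enumerate}
\end{lemma}
\begin{proof}
Put $e=\deg P$, $m=m(P)$ and $A=A_m$, and note that $m\ge 6r$. Since
$rm<e$, the non-zero elements of $A$ lie in $U_{<P}$. In particular $A$
maps injectively to $F_P$. By (\ref{dimA}) its image $\bar A$ has
codimension at most $r(r-1)/2$, which is less than $e/3$. It follows
that for any $\xi,\eta\in F_P^*$ we have
\begin{equation}
\label{three}
\bar A\cap \xi^{-1}\bar A\cap \eta\bar A\ne 0.
\end{equation}
Thus any $\xi\in F_P^*$ has the form $\bar a/\bar b$ with $a,b\in A$.
Since $1-a/b=(b-a)/b$, this proves the second statement.

To prove the first statement we construct an inverse
$\sigma:F_P^*\sr U_{<P}/R_P$ by setting $\sigma(\bar a/\bar b)=a/b$.
Suppose that $\bar a/\bar b=\bar c/\bar d$ and $ad\ne bc$. The divisor
of zeros of $ad-bc\in A_{2m}$ contains $P$ and has degree less than
$2e$. Its remaining part therefore has degree less than $e$, and
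$ad-bc\in\pi_PU_{<P}$. Hence $bc/ad\in R_P$, and $\sigma$ is well
defined.

By (\ref{three}), any two elements of $F_P^*$ can be written as
$\xi=\bar a/\bar b$ and $\eta=\bar b/\bar c$ with $a,b,c\in A$.
Therefore $\sigma$ is a homomorphism. It is a section of the reduction
map, and it remains to check that it is surjective.

The image of $\sigma$ contains the classes of the non-zero elements of
$A$. By Lemma \ref{smallunits} it contains the classes of the elements
of $U_0$. Let $Q<P$, so that $\pi_Q\in A_{m+r}$. The dimension
$r(r+3)/2$ of $A_r$ exceeds the codimension of $\bar A$. Hence there
are a non-zero $b\in A_r$ and an $a\in A$ such that $\pi_Qb-a$ vanishes
at $P$. We have $a\ne0$ because $\pi_Qb$ is a unit at $P$. If
$\pi_Qb-a$ is not zero, its divisor of zeros as an element of
$A_{m+2r}$ is the sum of $P$ and an effective divisor of degree less
than $2r^2$. In either case $\pi_Qb/a\in R_P$, so the class of $\pi_Q$
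equals $\sigma(\bar a/\bar b)$.
\end{proof}

For $\delta\ge 6r^2$ let $K_n^{\delta}\subset K_n(K)$ be the subgroup
generated by the symbols whose entries are units at all places of
degree greater than $\delta$.
\begin{proposition}
\label{exact}
For $\delta\ge 6r^2$ and $n\ge 1$ the residues define an exact sequence
$$0\sr K_n^{\delta}\sr K_n(K)\sr\bigoplus_{\deg P>\delta}K_{n-1}(F_P)\sr 0.$$
\end{proposition}
\begin{proof}
Let $\deg P>\delta$. Denote by $K_n^{<P}$ and $K_n^{\le P}$ the
subgroups generated by the symbols with entries in $U_{<P}$ and
$U_{\le P}$ respectively. If $1-u=\pi_Pw$ with $u,w\in U_{<P}$, then
$\{\pi_P,u\}=-\{w,u\}$. Hence $\{\pi_P,u\}\in K_2^{<P}$ for all
$u\in R_P$.

By the first part of Lemma \ref{lift}, the formula
$$(\bar u_1,\dots,\bar u_{n-1})\mapsto\{\pi_P,u_1,\dots,u_{n-1}\},\qquad u_i\in U_{<P}$$
now defines a multilinear map from $(F_P^*)^{n-1}$ to
$K_n^{\le P}/K_n^{<P}$. By the second part it respects the Steinberg
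relation. We obtain a homomorphism
$$K_{n-1}(F_P)\sr K_n^{\le P}/K_n^{<P}.$$
It is surjective because $\{\pi_P,\pi_P\}=\{\pi_P,-1\}$, and the
residue $\partial_P$ is its left inverse. Therefore
\begin{equation}
\label{graded}
\partial_P:K_n^{\le P}/K_n^{<P}\sr K_{n-1}(F_P)
\end{equation}
is an isomorphism.

Let $z\in K_n(K)$ lie outside $K_n^{\delta}$, and let $P$ be the first
place such that $z\in K_n^{\le P}$. Then $\deg P>\delta$ and
$z\notin K_n^{<P}$, so $\partial_P(z)\ne0$ by (\ref{graded}). This
proves exactness in the middle. Elements of $K_n^{\le P}$ have no
residues at the places which follow $P$. Exactness on the right
therefore follows from the surjectivity of (\ref{graded}) by induction
on $P$.
\end{proof}

\subsection{Curves and surfaces}
We keep the notations of the previous section.
\begin{theorem}
\label{curves}
Let $\delta\ge 6r^2$ and set
$$N=8\lceil\log_2(r+\delta/r)\rceil+3.$$
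If $n\ge N$, any element of $K_n(K)$ which is unramified at all places
of degree greater than $\delta$ lies in $K_{n-N}(F)\cdot K_N(K)$. In
particular, for the elements which are unramified at all places one may
take $N=8\lceil\log_2(7r)\rceil+3$.
\end{theorem}
\begin{proof}
By Proposition \ref{exact} our element lies in $K_n^{\delta}$. It is
therefore a signed sum of symbols whose entries lie in $U_0$ or have
the form $\pi_Q$ with $\deg Q\le\delta$. For such a $Q$ we have
$m(Q)+r<r+\delta/r$, and we also have $6r<r+\delta/r$. By Lemma
\ref{smallunits} we may thus assume that the element is a single symbol
$\{\bar f_1,\dots,\bar f_n\}$, where the $f_i\in F[x,y]$ are prime to
$\Phi$ and have degree at most $r+\delta/r$.

Proposition \ref{halving} with $d=2$ gives
$$\{f_1,\dots,f_n\}\in K_{n-N}(F)\cdot K_N(F(x,y)).$$
Now apply the specialization map $K_*(F(x,y))\sr K_*(K)$ associated
with the uniformizer $\Phi$. It is a homomorphism of graded
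$K_*(F)$-algebras which takes $\{f_i\}$ to $\{\bar f_i\}$.
\end{proof}

Let $X$ be a normal variety of dimension $d\ge1$ over a field $k$. Its
function field is separably generated, so we may write
$$k(X)=F(x,y),\qquad F=k(t_1,\dots,t_{d-1}),$$
where the $t_i$ are algebraically independent over $k$, and $x$, $y$
satisfy an irreducible equation over $F$.
\begin{cor}
\label{relative}
With these notations there is an $N$ such that for all $n\ge N$ one has
$$A^0(X,K_n)\subset K_{n-N}(F)\cdot K_N(k(X)).$$
\end{cor}
\begin{proof}
The $t_i$ define a morphism from a dense open subset of $X$ to
${\bf A}^{d-1}$, and its generic fiber is a normal curve over $F$. Hence
all but finitely many places of $k(X)$ over $F$ come from prime
divisors of $X$. Choose $\delta\ge 6r^2$ larger than the degrees of the
exceptional places and apply Theorem \ref{curves}.
\end{proof}
\begin{theorem}
\label{surfaces}
Let $X$ be a normal surface over a field $k$. There is an $N$ such that
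for all $n\ge N$ one has
$$A^0(X,K_n)\subset \sum_{k'/k}N_{k'(X)/k(X)}\big(K_{n-N}(k')\cdot K_N(k'(X))\big)$$
where $k'$ runs through the finite extensions of $k$. In particular
(\ref{main}) holds if $k$ is algebraically closed. If $X$ is smooth,
proper and birational to a surface of degree $r$ in ${\bf P}^3$, one
may take
$$N=8\lceil\log_2(7r)\rceil+4.$$
\end{theorem}
\begin{proof}
Let $N_0$ be the integer of Corollary \ref{relative} for $F=k(t)$. Let
$\theta$ be algebraic over $k$ and $a\in K_{m-1}(k(\theta))$. The
element
$$N_{k(\theta)(t)/k(t)}(\{t-\theta\}\cdot a)$$
has residue $a$ at the point of ${\bf A}^1$ defined by $\theta$ and no
other residues on ${\bf A}^1$. By Milnor's exact sequence
\cite[Th.~2.3]{Milnor}, these elements together with $K_m(k)$ generate
$K_m(k(t))$. The base change and projection formulas for norms now give
the first statement with $N=N_0+1$.

Suppose that $X$ is smooth, proper and birational to a surface of
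degree $r$. Choose affine coordinates $t,x,y$ such that $t$ is
transcendental over $k$ on this surface. By Gauss's lemma its equation
is irreducible over $k(t)$, and it has degree at most $r$ in $x,y$. On
a smooth proper variety the elements of $A^0(X,K_n)$ are unramified at
all divisorial valuations of the function field \cite[\S12]{Rost}. In
particular they are unramified at all places over $k(t)$. By Theorem
\ref{curves} we may take $N_0=8\lceil\log_2(7r)\rceil+3$.
\end{proof}
\begin{cor}
\label{global}
Let $X$ be a normal surface over a global field $k$. For all
sufficiently large $n$ the group $A^0(X,K_n)$ is killed by $2$, and it
is zero if $k$ has no real embeddings. If $X$ is smooth, proper and
birational to a surface of degree $r$ in ${\bf P}^3$, this holds for
$n\ge 8\lceil\log_2(7r)\rceil+7$.
\end{cor}
\begin{proof}
By \cite{BT}, for a global field $k'$ with $r_1$ real embeddings one
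has $K_m(k')=(\zz/2)^{r_1}$ for all $m\ge3$. Apply Theorem
\ref{surfaces} with $n-N\ge 3$.
\end{proof}
\begin{remark}\rm
For a threefold over an algebraically closed field, Corollary
\ref{relative} leaves us with coefficients in $K_*(k(t_1,t_2))$. These
may be ramified along curves of arbitrarily large degree, so the
argument cannot be repeated.
\end{remark}

\subsection{Coefficients}
Let $m$ be a positive integer. The sequence of Proposition \ref{exact}
remains right exact after tensoring with $\zz/m$. Hence a class in
$K_n(K)/m$ whose residues at the places of degree greater than $\delta$
vanish modulo $m$ comes from $K_n^{\delta}$. It follows that Theorems
\ref{curves} and \ref{surfaces} hold for $K_*/m$ with the same bounds.

If $m$ is invertible in a field $E$, the norm residue theorem \cite{zl}
identifies $K_n(E)/m$ with $H^n(E,\mu_m^{\otimes n})$, compatibly with
products and, up to sign, with residues. Over an infinite field, a
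general projection of the tricanonical model of a curve of genus
$g\ge2$ is a birational plane model of degree $6g-6$. We obtain the
following statement about Galois cohomology.
\begin{cor}
\label{galois}
Let $C$ be a smooth projective curve of genus $g\ge2$ over an infinite
field $F$, and let $m$ be invertible in $F$. Set
$N=8\lceil\log_2(42g)\rceil+3$. Then for $n\ge N$ any class in
$H^n(F(C),\mu_m^{\otimes n})$ which is unramified on $C$ lies in
$$H^{n-N}(F,\mu_m^{\otimes(n-N)})\cdot H^N(F(C),\mu_m^{\otimes N}).$$
\end{cor}

\subsection{Appendix: A lower bound}
The following example shows that the logarithm in Corollary
\ref{galois} cannot be replaced by a function of slower growth. Like
Merkurjev's example for finite extensions, it detects an indecomposable
class by a valuation of higher rank.
\begin{proposition}
\label{lower}
For any prime $l$ and any $s\ge1$ there are a field $F$, a smooth
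projective curve $C$ over $F$ of genus $sl^s+1$, and an unramified
class in $K_{s+1}(F(C))/l$ which does not lie in the image of
$K_1(F)\cdot K_s(F(C))$.
\end{proposition}
\begin{proof}
Let $B$ be a smooth projective curve of genus $s+1$ over $k={\bf C}$.
Identify $H^1(B,\mu_l)$ with the group of those classes in $k(B)^*/l$
whose divisors are divisible by $l$. It has dimension $2s+2$ over
$\zz/l$. Choose functions $f_1,\dots,f_s$ which give independent classes
in this group, and let $V$ be their span. Adjoining $l$-th roots
$\phi_i$ of the $f_i$, we get a connected \'etale covering $B'\sr B$ of
degree $l^s$. The genus of $B'$ is $sl^s+1$.

Set $F=k(t_1,\dots,t_s)$, and let $C$ be the \'etale covering of $B_F$
given by $y_i^l=t_if_i$. Let $L=F(\tau_1,\dots,\tau_s)$ with
$\tau_i^l=t_i$. Putting $y_i=\tau_i\phi_i$ identifies $C_L$ with $B'_L$.
Hence $C$ is geometrically connected and has the required genus. We
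have
$$F(C)=k(B)(y_1,\dots,y_s),\qquad L(C)=k(B')(y_1,\dots,y_s),$$
where the $y_i$ are algebraically independent over $k(B)$. Let
$$\rho:K_{*+s}(F(C))\sr K_*(k(B))$$
be the composition of the residues at $y_1=0,\dots,y_s=0$.

Taking the lexicographically lowest terms of the numerator and the
denominator, we can write any $a\in F^*$ as
$c\,t_1^{a_1}\cdots t_s^{a_s}u$. Here $c\in k^*$, and $u$ is a unit with
residue $1$ for the corresponding valuation of rank $s$ on $F(C)$. The
map $\rho$ kills all multiples of $\{u\}$. The element $c$ is an $l$-th
power, and $t_i$ equals $f_i^{-1}$ modulo $l$-th powers. Therefore
\begin{equation}
\label{inV}
\rho\big(K_1(F)\cdot K_s(F(C))\big)\subset V\pmod l.
\end{equation}

The pull-back $H^1(B,\mu_l)\sr H^1(B',\mu_l)$ has kernel $V$, and the
norm map in the opposite direction is its transpose under Poincar\'e
duality. The image of the norm map thus has dimension $s+2$. Choose
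$h\in k(B')^*$ with divisor divisible by $l$ whose norm does not lie in
$V$, and set
$$z=N_{L(C)/F(C)}\{\tau_1,\dots,\tau_s,h\}.$$
The $\tau_i$ are constants on $C_L$, so $z$ is unramified modulo $l$.
Since $\tau_i=y_i/\phi_i$ and residues commute with norms, we have
$$\rho(z)=\pm\{N_{k(B')/k(B)}(h)\}.$$
This class does not lie in $V$, and the proposition follows from
(\ref{inV}).
\end{proof}

Taking $l=2$, we see that for infinitely many $g$ any bound $N$ in
Corollary \ref{galois} has to satisfy
$N\ge\log_2g-\log_2\log_2g$.

\end{document}
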